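\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Zero products of Toeplitz operators]{Zero products of Toeplitz operators on the bidisc, the symmetrized bidisc and tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Hardy space of the disc, a product of non-zero Toeplitz operators is never zero. This is due to Brown and Halmos for two factors and to Aleman and Vukoti\'c for any number of factors. We show that the second result fails on the bidisc and on the symmetrized bidisc, while the first holds on every bounded symmetric domain of tube type. The results are as follows.
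\begin{enumerate}
\item Theorem I approximates a matrix, on polynomials of bounded degree, by a product of five Toeplitz operators whose intermediate vectors are concentrated on thin sets.
\item Theorem II uses this to correct a given product of five Toeplitz operators.
\item Theorem III shows that every finite matrix on the Hardy space of the symmetrized bidisc is a product of ten non-zero Toeplitz operators, and that so is the zero operator on the Hardy space of the bidisc.
\item Theorem IV shows that on a domain of tube type, a product of two non-zero Toeplitz operators never has finite rank.
\end{enumerate}
\end{abstract}
\maketitle

\section{Zero products and symmetric symbols - preliminaries}

Brown and Halmos \cite{BH} proved that if the product of two Toeplitz operators on $H^2(\D)$ is zero, then one of them is zero. The same question for finitely many factors became known as the zero product problem. Guo \cite{Guo} answered it for five factors, Gu \cite{Gu} for six, and Aleman and Vukoti\'c \cite{AV} in general.

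Much less is known in several variables. The closest earlier result is that of Ding \cite{Ding}: on the Hardy space of the polydisc, a product of two non-zero Toeplitz operators cannot have finite rank. Ghosh and Shyam Roy \cite{GS} transfer questions about products of two factors between a bounded symmetric domain and its proper images. For recent work on other spaces, see Wang and Zhao \cite{WZ}, who treat harmonic symbols continuous up to the boundary on the Bergman space of the ball, and Qin \cite{Qin}, who finds zero products on Fock spaces.

We solve the zero product problem on the bidisc in the negative. There are ten non-zero bounded symbols whose Toeplitz operators have product zero. The symbols are symmetric, so the problem is also settled on the symmetrized bidisc
$$\G=\{(x+y,xy):|x|<1,\ |y|<1\}.$$
In the positive direction, we extend Ding's theorem to all bounded symmetric domains of tube type. These include the Lie balls, the Siegel discs and the unit balls of square matrices.

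For the symmetrized bidisc we rely on the work of Bhattacharyya, Das and Sau \cite{BDS}. Let $\sigma$ be the flip, $(\sigma u)(x,y)=u(y,x)$. If $f\in L^\infty(\T^2)$ is symmetric, then the Toeplitz operator $T_f$ on $H^2(\D^2)$ commutes with $\sigma$.

\begin{proposition}[\cite{BDS}, Section 2]\label{model}
Let $\pi(x,y)=(x+y,xy)$. The map $u\mapsto 2^{-1/2}(x-y)\,u\circ\pi$ is a unitary from $H^2(\G)$ onto the antisymmetric functions in $H^2(\D^2)$. It carries the Toeplitz operator with symbol $\varphi$ to the restriction of $T_{\varphi\circ\pi}$, and every symmetric function in $L^\infty(\T^2)$ is of the form $\varphi\circ\pi$.
\end{proposition}

The Coburn alternative is disproved in \cite{BDS} by the symbol $x^2\bar y^2+\bar x^2y^2$, whose frequencies push a polynomial of low degree out of the Hardy space. We use such frequencies to cut holes in a symbol without changing its action on polynomials of bounded degree. The Brown--Halmos relations are analysed there by conjugating with powers of an inner multiplier and passing to the limit. Limits of this kind, taken along a face of a cone as in \cite{DH} and \cite{MR}, drive the proof of Theorem \ref{tube}.

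We fix some notation. The Hardy projection on $L^2(\T^2)$ is $P=P_xP_y$, where $P_x$ and $P_y$ remove the negative frequencies in $x$ and $y$ respectively. Thus $T_fu=P(fu)$. We put $p=xy$, $z^\alpha=x^{\alpha_1}y^{\alpha_2}$ and $|\alpha|=\max(|\alpha_1|,|\alpha_2|)$. The degree of a trigonometric polynomial is the largest $|\alpha|$ in its spectrum. The analytic polynomials of degree at most $N$ form the space $\cP_N$, and $\Pi_N$ is the orthogonal projection onto it. For a function $\psi$ on $\T$, the part with frequencies $\ge0$ is $\psi_+$. The unmarked norm of a function is its $L^2$ norm.

\begin{definition}
An operator $W$ on $H^2(\D^2)$ is a \emph{finite matrix} if $W=\Pi_NW\Pi_N$ for some $N$. The same term is used on $H^2(\G)$, by way of Proposition \ref{model}.
\end{definition}

\section{Dips, peaks and a product of five factors}

In this section and the next, $R$ is an integer larger than a suitable absolute constant.

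\begin{definition}
A quantity is \emph{moderate} if it is at most $R^C$, and \emph{negligible} if it is at most $R^Ce^{-R}$, for an absolute constant $C$. A trigonometric polynomial is moderate if its degree and its supremum norm are. We write $u\approx v$ if $\|u-v\|$ is negligible.
\end{definition}

The relation $\approx$ is preserved by $P$ and by multiplication by a moderate polynomial. Put $\mu=R^{-3}$ and consider the arcs
$$I=\{e^{i\theta}:|\theta|\le\mu\},\qquad J_k=\{e^{i\theta}:|\theta-k\mu/5|\le\mu/20\}\quad(0\le k\le4).$$
The $J_k$ are at distance at least $\mu/10$ from one another and from $\T\setminus I$.

\begin{lemma}\label{onevar}
There are moderate trigonometric polynomials on $\T$ with the following properties.
\begin{enumerate}
\item A polynomial $c$ in $\bar w$, with real coefficients and constant term $1$, such that $|c|\le1+1/R$ on $\T$ and $|c|\le e^{-R}$ on $I$.
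\item Polynomials $\varphi_k\ge0$, $0\le k\le 4$, of degree $R^8$ and mean $1$, such that $\varphi_k\le e^{-R}$ off $J_k$.
\item Polynomials $q_1,q_2$ such that $|q_1\,(\varphi_2^2)_+-1|\le e^{-R}$ and $|q_2\,(\varphi_4)_+-1|\le e^{-R}$ on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho=1-\mu$ and
$$H(w)=\exp\Big(\frac1{4R}\Big(1-\frac{1+\rho w}{1-\rho w}\Big)\Big).$$
Then $H(0)=1$, and $|H|\le e^{1/(4R)}$ for $|w|<1/\rho$. On $I$ the real part of $(1+\rho w)/(1-\rho w)$ is at least $1/(2\mu)$, so $|H|\le2e^{-R^2/8}$ there. By the Cauchy estimates, the Taylor polynomial of degree $R^5$ differs from $H$ by at most $2R^3e^{-R^2}$ on $\T$. Let $c(w)$ be its value at $\bar w$.

(2) With $n=R^8$, normalize $\cos^{2n}(\theta/2)$ to have mean one. The result $\varphi_0$ is at most $(2n+1)e^{-n\theta^2/4}$ for $|\theta|\le\pi$. The other $\varphi_k$ are its rotations.

(3) Let $\psi$ be $\varphi_2^2$ or $\varphi_4$. Then $\operatorname{Re}\psi_+=(\psi+\hat\psi(0))/2\ge1/2$, and $|\psi_+|\le S$ for a moderate integer $S$. So $\beta=1-\psi_+/(2S^2)$ satisfies $|\beta|^2\le1-1/(4S^2)$. The polynomial $q=(2S^2)^{-1}\sum_{0\le j<8S^2R}\beta^j$ has $|q\psi_+-1|=|\beta|^{8S^2R}\le e^{-R}$.
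\end{proof}

We now pass to two variables. Set
$$K=R^9,\qquad N=2R^{17},\qquad L=R^{18},\qquad M=R^{27},$$
and
$$a_k=\varphi_k(x^L),\qquad b_k=\varphi_k(y^L),\qquad \tau=\varphi_1(x^K\bar y^K).$$
The degree of $a_k$ and $b_k$ is $R^{26}$, and that of $\tau$ is $R^{17}$.

\begin{lemma}\label{invisible}
Let $w=c_1(x^L)c_2(y^L)\psi(x^K\bar y^K)$, where each $c_i$ is $1$ or $c$, and $\psi$ is a trigonometric polynomial of mean one. Then $w$ has mean one, and $P(wg)=Pg$ for every trigonometric polynomial $g$ of degree less than $K$.
\end{lemma}

\begin{proof}
The terms of $w$ have frequencies $(-iL+lK,\,-jL-lK)$ with $i,j\ge0$. Both coordinates are multiples of $K$, and their sum is $-(i+j)L$. So one of them is at most $-K$, unless $i=j=l=0$.
\end{proof}

The multiplier that cuts the holes is
$$m=m_R=\|c\|^{-2}\,c(x^L)\,c(y^L)\,|c(x^K\bar y^K)|^2 .$$
It is symmetric, because $c$ has real coefficients, and Lemma \ref{invisible} applies to it. Since $\|c\|\ge1$ and $\|m-1\|^2=\|m\|^2-1$,
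\begin{equation}\label{msize}
\|m\|_\infty\le(1+1/R)^4,\qquad \|m-1\|\le3R^{-1/2}.
\end{equation}
By Lemma \ref{onevar}, the following functions have negligible supremum norm:
\begin{equation}\label{small}
a_ja_k,\quad b_jb_k\quad(j\ne k),\qquad c(x^L)a_k,\quad ma_k,\quad mb_k,\quad m\tau,\quad \tau\cdot\sigma\tau .
\end{equation}
For the last one, note that $J_1$ is disjoint from its complex conjugate.

\begin{theorem}\label{five}
Let $Y:\cP_R\to\cP_{K-1}$ be a linear contraction. There are moderate trigonometric polynomials $d_1,\dots,d_5$ with the following properties.
\begin{enumerate}
\item The polynomial $d_1$ is $a_1b_3$ times a moderate polynomial, and $d_3$ is $a_2b_4$ times a moderate polynomial.
\item For $k\ge2$, the operator $T_{d_k}$ annihilates $\cP_K$.
\item For a unit vector $v\in\cP_R$, put $t_k=t_k(v)=T_{d_k}\cdots T_{d_1}v$. Then $t_5\approx Yv$, and
$$mt_k\approx0,\qquad(\sigma d_{k+1})\,t_k\approx0\qquad(1\le k\le4).$$
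\end{enumerate}
\end{theorem}

\begin{proof}
The indices $i,j$ run from $0$ to $R+1$. Number the pairs $(i,j)$ by distinct integers $\lambda(i,j)\in[1,(R+2)^2]$. Let $Y_{ij}=Y(x^iy^j)$ for $0\le i,j\le R$, and let $Y_{ij}=0$ for all other pairs of integers. Put
$$h_{ij}=Y_{ij}-xY_{i-1,j}-yY_{i,j-1}+xyY_{i-1,j-1}.$$
Then $h_{ij}\in\cP_K$ and $\|h_{ij}\|_\infty\le4K$. Let $\kappa\ge1$ be the mean of $\varphi_1^3$. Define
\begin{align*}
d_1&=a_1b_3\sum_i\bar x^{\,i}\,y^{(i+1)M},\\
d_2&=a_2\sum_{i,j}x^{\lambda(i,j)M}\,\bar y^{\,(i+1)M+j},\\
d_3&=a_2b_4\,\tau\,p^Ny^M\sum_{i,j}h_{ij}\,\bar x^{\,\lambda(i,j)M},\\
d_4&=\tau\,c(x^L)\,q_1(x^L)\,x^M\bar y^M,\\
d_5&=\kappa^{-1}\tau\,q_2(y^L)\,\bar x^M\bar p^N .
\end{align*}
These are moderate, and (1) is clear. If $u\in\cP_K$, then all the $y$-frequencies of $d_2u$ and $d_4u$ are negative, and so are all the $x$-frequencies of $d_3u$ and $d_5u$. This proves (2).

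For (3), put $G_{ij}=P(\bar x^{\,i}\bar y^{\,j}a_1b_3v)\in\cP_{2R^{26}}$. For $i,j\le R$ the function
$$G_{ij}-xG_{i+1,j}-yG_{i,j+1}+xyG_{i+1,j+1}$$
is constant, equal to the Fourier coefficient of $a_1b_3v$ at $(i,j)$. This coefficient is $\hat v(i,j)$, because $a_1b_3$ has mean one and spectrum in $L\mathbb Z^2$. Hence
\begin{equation}\label{read}
\sum_{i,j}h_{ij}G_{ij}=Yv .
\end{equation}
We compute the $t_k$ in turn. Below, $w$ and $w'$ stand for functions of moderate $L^2$ norm.

The $y$-frequencies of $d_1v$ are positive. Therefore
\begin{equation}\label{t1}
t_1=b_3\sum_{i'}y^{(i'+1)M}P_x(\bar x^{\,i'}a_1v).
\end{equation}

The $x$-frequencies of $d_2t_1$ are positive. The product of the term $(i,j)$ of $d_2$ with the term $i'$ of $t_1$ has its $y$-frequencies within $2R^{26}$ of $(i'-i)M$. So $P$ removes this product if $i'<i$, and leaves it unchanged if $i'>i$. In the latter case the product retains the factor $b_3$. Thus
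\begin{equation}\label{t2}
t_2=a_2\Big(\sum_{i,j}x^{\lambda(i,j)M}G_{ij}+b_3w\Big).
\end{equation}

Since $b_3b_4$ is negligible, \eqref{read} gives
$$d_3t_2\approx a_2^2\,b_4\,\tau\,p^Ny^M\Big(Yv+\sum_{0<|l|<(R+2)^2}x^{lM}w_l\Big),$$
where the $w_l\in\cP_{3R^{26}}$ have moderate norms. On the right, all $y$-frequencies are positive. The projection removes the terms with $l<0$ and leaves those with $l>0$ unchanged. For the remaining term, observe that
\begin{equation}\label{spread}
P_x\big(\psi(x^L)u\big)=\psi_+(x^L)\,u\quad\text{if the $x$-frequencies of $u$ lie in }[0,L),
\end{equation}
and that $\tau p^NYv$ and $\tau^2p^NYv$ both belong to $\cP_{L-1}$. Hence
\begin{equation}\label{t3}
t_3\approx b_4\,\tau\,p^Ny^M\big((\varphi_2^2)_+(x^L)\,Yv+a_2w'\big).
\end{equation}

Now $c(x^L)a_2$ is negligible, so Lemma \ref{onevar}(3) yields $d_4t_3\approx x^Mc(x^L)\,b_4\,\tau^2p^NYv$. The $x$-frequencies on the right are positive. By \eqref{spread} in the variable $y$,
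\begin{equation}\label{t4}
t_4\approx x^Mc(x^L)\,(\varphi_4)_+(y^L)\,\tau^2p^NYv .
\end{equation}

Finally $d_5t_4\approx c(x^L)\kappa^{-1}\tau^3\,Yv$, and Lemma \ref{invisible} gives $t_5\approx Yv$.

By \eqref{t1}, \eqref{t2}, \eqref{t3} and \eqref{t4}, the vectors $t_1,t_2,t_3,t_4$ are, up to negligible errors, the products of $b_3,a_2,\tau,\tau$ respectively with functions of moderate $L^2$ norm. The polynomials $\sigma d_2,\sigma d_3,\sigma d_4,\sigma d_5$ are moderate multiples of $b_2,a_4,\sigma\tau,\sigma\tau$ respectively. The rest of (3) now follows from \eqref{small}.
\end{proof}

\section{Correcting a product}

For a tuple $F=(f_1,\dots,f_5)$ of symbols, write $X_F=T_{f_5}T_{f_4}T_{f_3}T_{f_2}T_{f_1}$. We shall add the product of Theorem \ref{five} to $X_F$ by placing it in the holes of $m$. First we describe the tuples to which this is done.

\begin{definition}
The tuple $F$ is of \emph{type} $(D,\varepsilon)$ if the $f_k$ are symmetric trigonometric polynomials of degree at most $D$, and there are sets $A,B\subset\T$ at arc distance at least $1/D$ such that, for all $y$,
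$$|f_1(x,y)|\le\varepsilon\ \text{ if }x\notin A,\qquad |f_3(x,y)|\le\varepsilon\ \text{ if }x\notin B .$$
\end{definition}

\begin{lemma}\label{far}
Let $F$ be of type $(D,\varepsilon)$, with $\|f_k\|_\infty\le2$ for all $k$. Then $\|X_Fz^\alpha\|\le16\varepsilon$ whenever $\alpha\in\mathbb Z_+^2$ and $|\alpha|\ge5D$.
\end{lemma}

\begin{proof}
By symmetry we may suppose that $\alpha_1\ge5D$. Then $P_x$ acts as the identity at each of the five steps, so
$$(X_Fz^\alpha)(x,\cdot)=x^{\alpha_1}\,T_{f_5(x,\cdot)}\cdots T_{f_1(x,\cdot)}\,y^{\alpha_2}.$$
Every $x$ lies outside $A$ or outside $B$. Hence one of these one-variable Toeplitz operators has norm at most $\varepsilon$.
\end{proof}

For $A\subset\T$, let $A^+$ be its open $1/(3R)$-neighbourhood, and let $\chi_A$ be the convolution of $\varphi_0$ with the indicator function of its open $1/(6R)$-neighbourhood. Then $\chi_A$ has degree at most $R^8$, and
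$$0\le\chi_A\le1,\qquad \chi_A\ge1-e^{-R}\ \text{ on }A,\qquad \chi_A\le e^{-R}\ \text{ off }A^+ .$$

\begin{theorem}\label{correct}
There is an absolute integer $Q\ge9$ such that the following holds for all sufficiently large $R$. Let $e^{-R}\le\varepsilon\le1$, and let $F$ be of type $(R,\varepsilon)$ with $\|f_k\|_\infty\le2$ for all $k$. Let $Z=\Pi_RZ\Pi_R$ commute with $\sigma$. Let $E\subset\{0,\dots,R\}^2$ be invariant under the interchange of coordinates, and suppose that
$$\|(X_F-Z)z^\alpha\|\le\varepsilon\qquad(\alpha\in E).$$
Then there is a tuple $F'$ of type $(R^Q,e^{-R/2})$ such that
$$\|(X_{F'}-Z)z^\alpha\|\le e^{-R/2}\quad(\alpha\in E),\qquad \|f_k'-m_Rf_k\|_\infty\le R^Q\varepsilon^{1/5}\quad(1\le k\le5).$$
\end{theorem}

\begin{proof}
We begin by sharpening the separation of $f_1$ and $f_3$. Put
$$g_1=\chi_A(x)\chi_A(y)f_1,\qquad g_3=\chi_B(x)\chi_B(y)f_3,$$
and $g_k=f_k$ for the other $k$. Call this tuple $G$. By symmetry, $|f_1|\le\varepsilon$ off $A\times A$ and $|f_3|\le\varepsilon$ off $B\times B$. So $\|g_k-f_k\|_\infty\le4\varepsilon$ and $\|X_G-X_F\|\le128\varepsilon$. If $\Pi$ is the projection onto the span of $\{z^\alpha:\alpha\in E\}$, it follows that
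$$\|(X_G-Z)\Pi\|\le129(R+1)\varepsilon\le R^2\varepsilon .$$

For a unit vector $v\in\cP_R$, put $u_0=v$ and $u_k=T_{g_k}u_{k-1}$. The degree of $g_ku_{k-1}$ is at most $6R+2R^8<K$. Therefore $u_k\in\cP_{K-1}$, and by Lemma \ref{invisible},
\begin{equation}\label{unchanged}
T_{mg_k}u_{k-1}=u_k .
\end{equation}

Set $\delta=(R^2\varepsilon)^{1/5}$ and $Y=-(2\delta^5)^{-1}(X_G-Z)\Pi$. This is a contraction from $\cP_R$ to $\cP_{K-1}$ which commutes with $\sigma$. Take the $d_k$ of Theorem \ref{five} and define
$$f_k'=mg_k+\delta\,(d_k+\sigma d_k).$$
These polynomials are symmetric and moderate, and $\|f_k'-mf_k\|_\infty$ is at most a moderate multiple of $\varepsilon^{1/5}$.

Let $s_k=t_k(v)+\sigma t_k(\sigma v)$. Since $T_{\sigma d}=\sigma T_d\sigma$, equation \eqref{unchanged} gives $T_{f_1'}v=u_1+\delta s_1$. For $k\ge2$, equation \eqref{unchanged} and parts (2) and (3) of Theorem \ref{five} give
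$$T_{f_k'}u_{k-1}=u_k,\qquad T_{f_k'}s_{k-1}\approx\delta s_k .$$
Consequently
$$X_{F'}v\approx u_5+\delta^5s_5\approx X_Gv+2\delta^5Yv=X_Gv-(X_G-Z)\Pi v .$$
For $v=z^\alpha$ with $\alpha\in E$, the right side is $Zv$.

It remains to find the separating sets. Put
\begin{align*}
A'&=\{x\in A^+:x^L\notin I\}\cup\{x:x^L\in J_1\cup J_3\},\\
B'&=\{x\in B^+:x^L\notin I\}\cup\{x:x^L\in J_2\cup J_4\}.
\end{align*}
Their distance is at least $\mu/(10L)$. Suppose $x\notin A'$. Then $x\notin A^+$ or $x^L\in I$, so $mg_1$ is negligible at $(x,y)$. So are $d_1$ and $\sigma d_1$, which are moderate multiples of $a_1$ and $a_3$. Hence $f_1'(x,y)$ is negligible. In the same way, using $a_2$ and $a_4$, we find that $f_3'(x,y)$ is negligible for $x\notin B'$.

Only finitely many absolute exponents have occurred. We choose $Q$ larger than all of them, and $R$ so large that each of the negligible quantities is at most $e^{-R/2}$.
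\end{proof}

\section{Products of ten Toeplitz operators}

After one correction we control $X_{F'}$ on $E$, and by Lemma \ref{far} we control it beyond degree $5R^Q$. We know nothing useful about the degrees in between. For this reason we build two products, each of which annihilates the monomials that the other cannot handle. The symbols arise from an iteration of Newton type, in which the multipliers $m_R$ accumulate as in a Riesz product.

\begin{theorem}\label{ten}
Let $W$ be a finite matrix on $H^2(\D^2)$ that commutes with $\sigma$. Then there are ten non-zero symmetric functions $\psi_1,\dots,\psi_{10}\in L^\infty(\T^2)$ such that
$$T_{\psi_1}T_{\psi_2}\cdots T_{\psi_{10}}=W .$$
Every finite matrix on $H^2(\G)$ is likewise a product of ten non-zero Toeplitz operators. In particular, the zero operator is such a product on both spaces.
\end{theorem}

\begin{proof}
Choose a large integer $R_0$ with $W=\Pi_{R_0}W\Pi_{R_0}$. Put
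$$R_{n+1}=R_n^{Q+1},\qquad\varepsilon_n=e^{-R_n/2}.$$
Divide $\mathbb Z_+^2$ into the shells
$$\Lambda_0=\{|\alpha|\le R_0\},\qquad \Lambda_n=\{R_{n-1}<|\alpha|\le R_n\}\quad(n\ge1).$$
Let $E_n$ be the union of $\Lambda_0$ and those $\Lambda_j$, $j\le n$, for which $n-j$ is even. Fix $\eta>0$ with $\eta\max(1,\|W\|)\le\varepsilon_1$. Let $Z_n=\eta W$ for even $n$ and $Z_n=\eta\Pi_{R_0}$ for odd $n$.

We construct tuples $F_n=(f_{n,1},\dots,f_{n,5})$ of type $(R_n^Q,\varepsilon_n)$ such that $\|f_{n,k}\|_\infty\le2$ and
\begin{equation}\label{goal}
\|(X_{F_n}-Z_n)z^\alpha\|\le\varepsilon_n\qquad(\alpha\in E_n).
\end{equation}

For $n=0,1$, take $R=R_n$, let $A$ and $B$ be opposite arcs of length $\pi/2$, and put
$$F_n=\big(\chi_A(x)\chi_A(y),\ 1,\ \chi_B(x)\chi_B(y),\ 1,\ \bar p^{\,R^9}\big).$$
This tuple has the required type. The first four factors map $\cP_R$ into $\cP_{R+2R^8}$, which the fifth annihilates. So \eqref{goal} holds by the choice of $\eta$. Each of these symbols has supremum norm at most $1$ and $L^2$ norm at least $1/5$.

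Suppose $F_n$ is given. For $\alpha\in\Lambda_{n+2}$ we have $Z_nz^\alpha=0$ and $|\alpha|>R_{n+1}\ge5R_n^Q$. By Lemma \ref{far} and \eqref{goal},
$$\|(X_{F_n}-Z_n)z^\alpha\|\le16\varepsilon_n\qquad(\alpha\in E_{n+2}).$$
Apply Theorem \ref{correct} with $R=R_{n+2}$, $\varepsilon=16\varepsilon_n$, $E=E_{n+2}$ and $Z=Z_n=Z_{n+2}$. We obtain a tuple $F_{n+2}$ of the required type which satisfies \eqref{goal}. Since $R_{n+2}$ is a fixed power of $R_n$,
$$\|f_{n+2,k}-m_{R_{n+2}}f_{n,k}\|_\infty\le R_{n+2}^Q(16\varepsilon_n)^{1/5}\le1/R_n$$
when $R_0$ is large. By \eqref{msize},
\begin{align*}
\|f_{n+2,k}\|_\infty&\le(1+1/R_{n+2})^4\|f_{n,k}\|_\infty+1/R_n,\\
\|f_{n+2,k}-f_{n,k}\|&\le6R_{n+2}^{-1/2}+1/R_n .
\end{align*}
The sum $\sum_nR_n^{-1/2}$ tends to zero as $R_0\to\infty$. So for large $R_0$ the first inequality keeps all the supremum norms below $2$, which completes the induction. The right sides of the second inequality then add up to less than $1/10$.

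It follows that the even tuples converge in $L^2$ to a tuple $F$, and the odd tuples to a tuple $G$. All ten limit functions are symmetric, are bounded by $2$, and have $L^2$ norm at least $1/10$. Bounded convergence in $L^2$ of symbols implies strong convergence of the Toeplitz operators, and hence of their products. Passing to the limit in \eqref{goal}, we get
\begin{align*}
X_Fz^\alpha&=\eta Wz^\alpha\ \text{ on }\Lambda_0,& X_Fz^\alpha&=0\ \text{ on }\Lambda_2\cup\Lambda_4\cup\cdots,\\
X_Gz^\alpha&=\eta z^\alpha\ \text{ on }\Lambda_0,& X_Gz^\alpha&=0\ \text{ on }\Lambda_1\cup\Lambda_3\cup\cdots .
\end{align*}
Therefore, for every $u\in H^2(\D^2)$,
$$X_FX_G^*u=\sum_\alpha\langle u,X_Gz^\alpha\rangle\,X_Fz^\alpha=\eta^2Wu .$$
Since $X_FX_G^*=T_{f_5}\cdots T_{f_1}T_{\bar g_1}\cdots T_{\bar g_5}$, dividing one symbol by $\eta^2$ proves the first assertion.

A finite matrix on the antisymmetric functions, extended by zero on the symmetric ones, is a finite matrix commuting with $\sigma$. So the assertion for $H^2(\G)$ follows from Proposition \ref{model}. On both spaces, a non-zero symbol gives a non-zero Toeplitz operator; for $H^2(\G)$ see \cite[Section 4]{BDS}.
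\end{proof}

\begin{remark}
The choice $W=\Pi_0$ shows that the rank one projection onto the constants is a product of ten Toeplitz operators on $H^2(\D^2)$.
\end{remark}

\section{Two factors on a domain of tube type}

Nothing of this kind happens with two factors, even on domains that are far from being products of discs. The bounded symmetric domains $\mathcal D$ of tube type, irreducible or not, correspond to the Euclidean Jordan algebras $V$. The polydisc corresponds to $V=\mathbb R^r$. Let $V$ have rank $r$ and unit $\mathbf 1$, and give it the trace inner product. We use the following standard facts, for which see \cite[Chapters III, IV, IX, X]{FK} and \cite{Kor}.

\begin{enumerate}
\item[(F1)] Every $x\in V$ is a sum $\sum_{j=1}^rt_jc_j$. Here the $t_j$ are real and are called the eigenvalues of $x$, and the $c_j$ form a Jordan frame, that is, an orthonormal system of primitive idempotents with $c_ic_j=0$ for $i\ne j$ and $\sum c_j=\mathbf 1$. The elements with positive eigenvalues form a self-dual open cone $\Omega$, whose closure is the set of squares.

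\item[(F2)] Multiplication by a primitive idempotent $c$ is a positive semidefinite operator on $V$. Its kernel $V_0(c)$ is a Euclidean Jordan algebra of rank $r-1$.

\item[(F3)] The Shilov boundary $\Sigma$ of $\mathcal D$ consists of the sums $u=\sum\zeta_jc_j$ over Jordan frames, with $|\zeta_j|=1$. Its invariant probability measure is preserved by $u\mapsto e^{i\theta}u$. The space $H^2(\mathcal D)$ is the closure of the holomorphic polynomials in $L^2(\Sigma)$.

\item[(F4)] The Cayley transform replaces each eigenvalue $t$ by $(t-i)/(t+i)$. It maps $V$ onto a subset of $\Sigma$ of full measure. Composition with it, followed by multiplication by a zero-free function, is a unitary from $L^2(\Sigma)$ onto $L^2(V)$. This unitary carries $H^2(\mathcal D)$ onto
$$H^2(V)=\{h\in L^2(V):\hat h=0\text{ off }\Omega\}.$$
\end{enumerate}

By (F4) we may move Toeplitz operators freely between $\Sigma$ and $V$. In this section $P$ is the Hardy projection in either picture.

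\begin{lemma}\label{injective}
Let $g\in L^\infty(V)$ be non-zero. Suppose there are $a\in V$ and a set $E\subset\mathbb R$ of positive measure such that $x-a$ has no eigenvalue in $E$ for almost every $x$ with $g(x)\ne0$. Then $T_g$ is injective.
\end{lemma}

\begin{proof}
Translations commute with $P$, so we may take $a=0$. Pass to $\Sigma$. There $g$ vanishes almost everywhere off the set $B$ of those $u=\sum\zeta_jc_j$ for which no $\zeta_j$ lies in a certain set $E'\subset\T$ of positive measure. We claim that the holomorphic polynomials are dense in $L^2(B)$.

For a polynomial $q$ in one variable, $u\mapsto q(u)=\sum q(\zeta_j)c_j$ is a holomorphic polynomial map, and
$$|q(u)-\bar u|^2=\sum_j|q(\zeta_j)-\bar\zeta_j|^2 .$$
The average over $\Sigma$ of the measure $\sum_j\delta_{\zeta_j}$ is rotation invariant by (F3). So it is a multiple of arc length. Hence, for $2\le s<\infty$,
$$\int_B|q(u)-\bar u|^s\,du\le C_{r,s}\int_{\T\setminus E'}|q(\zeta)-\bar\zeta|^s\,|d\zeta| .$$
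The analytic polynomials are dense in $L^s(\T\setminus E')$. Indeed, an annihilator extended by zero is an $H^1$ function that vanishes on $E'$, and so is zero. Thus every coordinate of $\bar u$ is a limit of holomorphic polynomials in $L^s(B)$, for every finite $s$. By H\"older's inequality, every polynomial in $u$ and $\bar u$ is such a limit in $L^2(B)$. The claim follows from the Stone--Weierstrass theorem.

If $T_gh=0$, then $gh$ belongs to $L^2(B)$ and is orthogonal to the holomorphic polynomials. So $gh=0$, and $h$ vanishes on a set of positive measure. Return to $V$. For $\omega\in\Omega$, the restriction of $h$ to almost every line parallel to $\omega$ lies in the Hardy space of the half-plane. Hence the zero set of $h$ is invariant, up to null sets, under translation by $\mathbb R\omega$. As $\Omega$ spans $V$, we get $h=0$.
\end{proof}

\begin{theorem}\label{tube}
Let $\mathcal D$ be a bounded symmetric domain of tube type, and let $f,g\in L^\infty(\Sigma)$ be non-zero. If $T_fT_g$ is compact on $H^2(\mathcal D)$, then it is injective. In particular, $T_fT_g$ is neither zero nor of finite rank.
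\end{theorem}

\begin{proof}
We work on $V$ and use induction on $r$. Fix a primitive idempotent $c$. Let $\Omega_0$ be the cone of $V_0=V_0(c)$, and let $U_t$ be multiplication by $e^{it\langle x,c\rangle}$. Then $P_t=U_t^*PU_t$ is the Fourier multiplier given by the indicator function of $\Omega-tc$. These sets increase with $t$, and we first identify their union.

By self-duality and compactness, $\xi+tc\in\Omega$ for some $t>0$ if and only if $\langle\xi,w\rangle>0$ for every non-zero $w\in\overline\Omega$ with $\langle c,w\rangle=0$. Writing $w=v^2$, we have $\langle c,w\rangle=\langle cv,v\rangle$, which by (F2) vanishes exactly when $v\in V_0$. So the union consists of those $\xi$ whose orthogonal projection onto $V_0$ lies in $\Omega_0$. For $r=1$ it is all of $V$. Thus $P_t$ converges strongly to the operator $P_\infty$ which acts on each coset of $V_0$ as the Hardy projection of $V_0$.

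Suppose $T_fT_g$ is compact. Since $U_t\to0$ weakly,
$$P_tM_fP_tM_gP_t=U_t^*(PM_fPM_gP)U_t\longrightarrow0$$
strongly, where $M_f$ and $M_g$ are the multiplication operators. Hence $P_\infty M_fP_\infty M_gP_\infty=0$. So on almost every coset of $V_0$, the Toeplitz operators of the restrictions of $f$ and $g$ have product zero. By the induction hypothesis, or trivially if $r=1$,
\begin{equation}\label{cosets}
\text{on almost every coset of $V_0(c)$, one of $f$ and $g$ vanishes almost everywhere.}
\end{equation}

Let $A$ and $B$ be the sets of density points of $\{f\ne0\}$ and $\{g\ne0\}$. We claim that $0$ is not an eigenvalue of $b-a$ for any $a\in A$ and $b\in B$. Otherwise $b-a\in V_0(c)$ for some primitive idempotent $c$, by (F1). As $a$ and $b$ are density points, the set
$$\{v:f(a+v)\ne0\text{ and }g(b+v)\ne0\}$$
has positive measure. The points $a+v$ and $b+v$ lie in the same coset of $V_0(c)$. By Fubini's theorem, this contradicts \eqref{cosets}.

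Again by Fubini's theorem, there is an $a\in V$ for which $E=\{t\in\mathbb R:a+t\mathbf 1\in A\}$ has positive measure. By the claim, $b-a$ has no eigenvalue in $E$ for any $b\in B$. So $T_g$ is injective, by Lemma \ref{injective}. Interchanging $A$ and $B$ shows that $T_f$ is injective. Therefore $T_fT_g$ is injective, and as the Hardy space is infinite dimensional, its rank is infinite.
\end{proof}

The same lemma covers the symmetrized bidisc.

\begin{corollary}\label{twoG}
A product of two non-zero Toeplitz operators on $H^2(\G)$ never has finite rank.
\end{corollary}

\begin{proof}
Let $f,g\in L^\infty(\T^2)$ be symmetric and non-zero, and suppose that $X=T_fT_g$ has finite rank on the antisymmetric functions. Then $X(I-\sigma)$ is compact, where $I$ is now the identity operator. So for $u\in H^2(\D^2)$,
$$\bar x^nX(x^nu)-(\bar xy)^n\,\bar y^nX(y^n\sigma u)\longrightarrow0 .$$
The first term converges to $P_y\big(fP_y(gu)\big)$. The second is $(\bar xy)^n$ times a norm convergent sequence, so it tends weakly to zero. Hence $T_{f(x,\cdot)}T_{g(x,\cdot)}=0$ for almost every $x$.

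By the Brown--Halmos theorem and symmetry, there is a set $A\subset\T$ such that $f$ vanishes off $A\times A$ and $g$ vanishes off $(\T\setminus A)\times(\T\setminus A)$. Both $A$ and its complement have positive measure. Lemma \ref{injective} with $V=\mathbb R^2$ shows that $T_f$ and $T_g$ are injective. This is a contradiction.
\end{proof}

\begin{remark}
On $H^2(\D^2)$ and on $H^2(\G)$, the least number of non-zero Toeplitz operators with product zero therefore lies between three and ten. We have not determined it. We do not claim that the symbols in Theorem \ref{ten} can be chosen continuous. The Euclidean ball of dimension at least two is not of tube type, and neither of our arguments applies to it.
\end{remark}

\end{document}
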